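\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}

\title{Dimensional vanishing of the saturated\\ de Rham--Witt complex via residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

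\begin{document}
\maketitle

\begin{abstract}
Fernando proved that the saturated de Rham--Witt complex of a variety over a perfect field vanishes above the dimension, whatever the singularities, and gave a corresponding bound for Noetherian algebras. We give a shorter proof, which replaces his study of hypersurfaces by one localization. It also proves more: the complex vanishes in degree $n$ as soon as no residue field carries a nonzero $n$-form.
\end{abstract}

\section{Introduction}

\begin{para}
Fix a prime $p$ and a perfect field $k$ of characteristic $p$. Bhatt--Lurie--Mathew \cite{BLM} attach to every $\F_p$-algebra $R$ its \emph{saturated de Rham--Witt complex}
$$
\W\Omega^*_R = \varprojlim_r \W_r\Omega^*_R .
$$
For smooth $k$-algebras this is the complex of \cite{illusie}, so it vanishes in degrees above $\dim R$. For singular algebras of finite type, \cite[Lemma 9.3.7(3)]{BLM} gives vanishing above the embedding dimension. The optimal bound is the main theorem of \cite{fernando}, where it appears as Theorem 4.2 and Corollary 4.3:
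\end{para}

\begin{introtheorem} \label{thm:fernando}
(Fernando; see Corollary \ref{cor:trdeg}.) Let $R$ be a Noetherian $k$-algebra. Then $\W\Omega^n_R = 0$ for all $n > \sup_\eta \trdeg(\kappa(\eta)/k)$, the supremum being taken over the minimal primes of $R$. In particular, if $R$ is of finite type, then $\W\Omega^n_R = 0$ for all $n > \dim R$.
\end{introtheorem}

\begin{para}
Our purpose is to simplify the proof. We do so by proving a stronger statement, which mentions neither dimension nor a base field. Differentials written without a base are absolute.
\end{para}

\begin{introtheorem} \label{thm:residue_intro}
(See Theorem \ref{thm:residue}.) Let $R$ be a Noetherian $\F_p$-algebra and $n \geq 0$. If $\Omega^n_{\kappa(\fp)} = 0$ for every prime $\fp$ of $R$, then $\W\Omega^n_R = 0$.
\end{introtheorem}

\begin{para}
Here is the idea. Frobenius multiplies the Teichm\"uller lift of a form $x_0\,dx_1 \wedge \cdots \wedge dx_n$ by $[x_0 \cdots x_n]^{p-1}$. Because of this, such a form cannot be killed in $\W_1\Omega^n_R$ by a power of one of its own entries $x_i$ unless it is already zero there. Now localize the image of $\Omega^n_R \to \W_1\Omega^n_R$ at a minimal prime $\fp$ of its support. Every form becomes $\fp$-power torsion, so the forms with an entry in $\fp$ vanish. What remains is a quotient of $\Omega^n_{\kappa(\fp)}$.
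\end{para}

\begin{remark}
The only earlier proof of Theorem \ref{thm:fernando} that we know is the one in \cite{fernando}. It first treats proper quotients of $k[x_1, \dots, x_n]$: the annihilator of $dx_1 \wedge \cdots \wedge dx_n$ is shown to be radical, then to be stable under partial derivatives, and then, by descent on the degree, to be the unit ideal. Next it constructs a polynomial relation among any $n$ elements of $R$, in order to pull back from a hypersurface. Finally it passes from $\W_1$ to $\W_r$ using the isomorphisms $\W_r M^n \simeq H^n(M^*/p^r M^*)$ and long exact sequences.

None of these steps is needed here. From commutative algebra we use instead the descending chain condition on primes of a Noetherian ring and the existence of separating transcendence bases. We do keep two of Fernando's ideas: cancelling $F$ modulo the images of $V$ and $dV$ \cite[Lemmas 2.1 and 3.5]{fernando}, and applying this cancellation to Teichm\"uller lifts \cite[proof of Proposition 3.8]{fernando}. They underlie our two lemmas, which are proved in full. From \cite{BLM}, the proofs of Theorems \ref{thm:fernando} and \ref{thm:residue_intro} use only the construction of $\W\Omega^*_R$, recalled in \ref{para:saturated} and \ref{para:construction}.
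\end{remark}

\begin{example}
Let $R = k[[t_1, \dots, t_m]]/I$ have positive dimension. The supremum in Theorem \ref{thm:fernando} is then infinite. However, each residue field $K = \kappa(\fp)$ is finite over the fraction field of a power series ring over $k$ in $e = \dim R/\fp$ variables. Hence $[K : K^p] = p^e$ and $\dim_K \Omega^1_K = e$, and Theorem \ref{thm:residue_intro} gives $\W\Omega^n_R = 0$ for $n > \dim R$.
\end{example}

\section{Preliminaries on saturated complexes}

\begin{para} \label{para:saturated}
A \emph{Dieudonn\'e complex} is a cochain complex $M^*$ of abelian groups with a graded endomorphism $F$ such that $dF = pFd$. It is \emph{saturated} if it is $p$-torsionfree and $F$ is injective with image $\{y : dy \in pM^*\}$. In that case there is a unique operator $V$ with $FV = p$, and it satisfies $VF = p$, $FdV = d$ and $Vd = p\,dV$ \cite[\S 2.2]{BLM}. For $r \geq 1$ we write
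$$
\W_r M^* = M^*/(\im V^r + \im dV^r), \qquad N_r = \im V + \im dV^r .
$$
Thus $N_1 \supseteq N_2 \supseteq \cdots$, and $\W_1 M^* = M^*/N_1$.
\end{para}

The next lemma is the computation of \cite[Lemma 2.1]{fernando}, except that we remember the extra power of $V$ which it produces. This will let us treat all the $\W_r$ at once.

\begin{lemma} \label{lem:cancel}
Let $M^*$ be a saturated Dieudonn\'e complex, $\xi \in M^n$ and $j \geq 0$. If $F^j \xi \in N_1$, then $\xi \in N_{j+1}$. In particular, $\xi \in N_1$.
\end{lemma}
\begin{proof}
It is enough to show that $F\xi \in N_r$ implies $\xi \in N_{r+1}$. Write $F\xi = Vy + dV^r z$. Then $dy = FdVy = FdF\xi = pF^2 d\xi$, so $y = Fw$ for some $w$. Hence $F\xi = F(Vw + dV^{r+1}z)$, and we may cancel $F$.
\end{proof}

\section{The case of a decomposable form}

\begin{para} \label{para:construction}
Neither the complexes $\W_r\Omega^*_R$ nor the residue fields of $R$ change when $R$ is replaced by its reduction, so in all proofs we take $R$ to be reduced. The construction in \cite[Proposition 4.1.4]{BLM} is then as follows.
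\begin{enumerate}
\item[(a)] The de Rham complex $\Omega^*_{W(R)}$ is a Dieudonn\'e complex. Its operator $F$ is multiplicative, and on Teichm\"uller lifts it satisfies $F[x] = [x]^p$ and $Fd[x] = [x]^{p-1} d[x]$ \cite[Proposition 3.2.1]{BLM}.
\item[(b)] Its saturation is an $F$-equivariant map $\rho \colon \Omega^*_{W(R)} \to M^*$ of differential graded algebras, with $M^*$ saturated. Each $\xi \in M^*$ satisfies $F^j \xi \in \im \rho$ for all large $j$ \cite[Remark 2.3.3 and \S 3.4]{BLM}.
\item[(c)] We have $\W_r\Omega^*_R = \W_r M^*$, which is a quotient of $M^*$ as a differential graded algebra \cite[\S 3.5]{BLM}.
\end{enumerate}
The composite $\Omega^*_{W(R)} \to \W_1\Omega^*_R$ kills $VW(R)$, so it factors through the quotient $\Omega^*_R$. In particular $\W_1\Omega^n_R$ is an $R$-module. We use the same notation for a form in $\Omega^n_R$ and for its image in $\W_1\Omega^n_R$.
\end{para}

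\begin{lemma} \label{lem:entry}
Let $x_0, \dots, x_n \in R$, and put $\omega = x_0\,dx_1 \wedge \cdots \wedge dx_n \in \W_1\Omega^n_R$. If a power of some $x_i$ kills $\omega$, then $\omega = 0$.
\end{lemma}
\begin{proof}
Lift $\omega$ to $\tilde\omega = [x_0]\,d[x_1] \wedge \cdots \wedge d[x_n] \in \Omega^n_{W(R)}$. By \ref{para:construction}(a),
$$
F^j \tilde\omega = [x_0 \cdots x_n]^{p^j - 1}\, \tilde\omega .
$$
For large $j$ the right side maps to zero in $\W_1\Omega^n_R$, that is, $F^j \rho(\tilde\omega) \in N_1$. Lemma \ref{lem:cancel} gives $\rho(\tilde\omega) \in N_1$, which means that $\omega = 0$.
\end{proof}

\section{The vanishing theorem}

\begin{theorem} \label{thm:residue}
Let $R$ be a Noetherian $\F_p$-algebra and $n \geq 0$. If $\Omega^n_{\kappa(\fp)} = 0$ for every prime $\fp$ of $R$, then $\W_r\Omega^n_R = 0$ for all $r$, and hence $\W\Omega^n_R = 0$.
\end{theorem}
\begin{proof}
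Let $E$ be the image of the $R$-linear map $\Omega^n_R \to \W_1\Omega^n_R$, and suppose that $E \neq 0$. The primes of $R$ satisfy the descending chain condition, so there is a prime $\fp$ which is minimal subject to $E_\fp \neq 0$. Consider a form $\omega = x_0\,dx_1 \wedge \cdots \wedge dx_n \in E$ with some entry $x_i \in \fp$. The primes of $R_\fp[1/x_i]$ come from primes strictly contained in $\fp$, so $E_\fp[1/x_i] = 0$. Thus a power of $x_i$ kills $s\omega$ for some $s \notin \fp$. Lemma \ref{lem:entry}, with $sx_0$ in place of $x_0$, gives $s\omega = 0$, so $\omega$ vanishes in $E_\fp$. But the forms with an entry in $\fp$ span the kernel of the surjection $\Omega^n_R \to \Omega^n_{R/\fp}$. Therefore $E_\fp$ is a quotient of $(\Omega^n_{R/\fp})_\fp = \Omega^n_{\kappa(\fp)} = 0$. This contradiction shows that $E = 0$.

Now fix $r \geq 1$. Given $\xi \in M^n$, choose $j \geq r$ with $F^j \xi \in \im \rho$. Since $E = 0$ we have $F^j \xi \in N_1$, so $\xi \in N_r$ by Lemma \ref{lem:cancel}. Thus $M^n = VM^n + dV^r M^{n-1}$. The endomorphism of $\W_r M^n$ induced by $V$ is therefore surjective. Its $r$-th power is zero, so $\W_r M^n = 0$.
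\end{proof}

\begin{corollary} \label{cor:trdeg}
Let $R$ be a Noetherian $k$-algebra. If $n > \trdeg(\kappa(\eta)/k)$ for every minimal prime $\eta$ of $R$, then $\W\Omega^n_R = 0$. When $R$ is of finite type, this applies to every $n > \dim R$.
\end{corollary}
\begin{proof}
Let $\fp$ be a prime and $\eta \subseteq \fp$ a minimal prime. Algebraically independent elements of $R/\fp$ lift to algebraically independent elements of $R/\eta$, so $\trdeg(\kappa(\fp)/k) < n$. As $k$ is perfect, each finitely generated subextension $L$ of $\kappa(\fp)/k$ has a separating transcendence basis, so $\Omega^1_L = \Omega^1_{L/k}$ has dimension $\trdeg(L/k) < n$. Hence $\Omega^n_{\kappa(\fp)} = \varinjlim_L \Omega^n_L = 0$, and Theorem \ref{thm:residue} applies. If $R$ is of finite type, then $\trdeg(\kappa(\eta)/k) = \dim R/\eta \leq \dim R$.
\end{proof}

This completes the proofs of Theorems \ref{thm:fernando} and \ref{thm:residue_intro}. For the resulting bounds on schemes and their hypercohomology, see \cite[Corollaries 4.4--4.6]{fernando}.

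\section{Complements and further directions}

\begin{para}
Nothing in this section is used above. We show that the hypothesis on residue fields in Theorem \ref{thm:residue} is necessary, and that the Noetherian hypothesis is not. For the latter we borrow from \cite[Proposition 3.8]{fernando} the device of replacing one $dx_i$ by the differential of a relation.
\end{para}

\begin{proposition} \label{prop:sharp}
For any $\F_p$-algebra $R$ and any $n \geq 1$, we have $\W\Omega^n_R = 0$ if and only if $\Omega^n_{\kappa(\fp)} = 0$ for every prime $\fp$ of $R$.
\end{proposition}
\begin{proof}
Suppose $\Omega^n_K \neq 0$ for some residue field $K$. Then some form $dx_1 \wedge \cdots \wedge dx_n$ with $x_i \in R$ is nonzero in $\Omega^n_K$. The map $\Omega^*_A \to \W_1\Omega^*_A$ is an isomorphism for every regular Noetherian $\F_p$-algebra $A$ \cite[Theorem 4.3.1]{BLM}, in particular for $A = K$. By functoriality our form is nonzero in $\W_1\Omega^n_R$, which is a quotient of $\W\Omega^n_R$.

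Conversely, suppose that all the $\Omega^n_{\kappa(\fp)}$ vanish. The second paragraph of the proof of Theorem \ref{thm:residue} works for any $R$, so it suffices to show that each $\omega = dx_1 \wedge \cdots \wedge dx_n \in \W_1\Omega^n_R$ is zero. If it is not, let $\fp$ be a prime minimal over $\Ann(\omega)$, and put $K = \kappa(\fp)$. The $dx_i$ are linearly dependent in $\Omega^1_K$, so the $x_i$ are $p$-dependent in $K$ \cite[Theorem 26.5]{matsumura}. After reordering, this says that $x_1 \in K^p[x_2, \dots, x_n]$. Clearing denominators, we find $s \notin \fp$ and $h \in R^p[x_2, \dots, x_n]$ such that $y = s^p x_1 - h$ lies in $\fp$. By the minimality of $\fp$, a power of $y$ kills $t\omega$ for some $t \notin \fp$. Lemma \ref{lem:entry} now applies to
$$
t\,dy \wedge dx_2 \wedge \cdots \wedge dx_n = ts^p \omega
$$
and gives $ts^p \in \Ann(\omega) \subseteq \fp$, a contradiction.
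\end{proof}

The last argument shows that a form $dx_1 \wedge \cdots \wedge dx_n$ which vanishes in every residue field also vanishes in $\W_1\Omega^n_R$. It does not address linear combinations of such forms.

\begin{question}
Let $R$ be of finite type over $k$. If a form in $\Omega^n_R$ maps to zero in $\Omega^n_{\kappa(\fp)}$ for every prime $\fp$, must it map to zero in $\W_1\Omega^n_R$?
\end{question}

\end{document}
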